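\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}} \def\R{{\mathbb R}} \def\N{{\mathbb N}} \def\F{{\mathbb F}}
\def\E{\mathop{\mathbb E}}
\def\cA{\mathcal A} \def\cL{\mathcal L} \def\cO{\mathcal O} \def\cP{\mathcal P}
\def\cR{\mathcal R} \def\cS{\mathcal S} \def\cW{\mathcal W}
\def\eps{\varepsilon}
\def\le{\leqslant} \def\ge{\geqslant}
\def\fl#1{\left\lfloor#1\right\rfloor}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{Lagrange's Four Squares Theorem with Piatetski-Shapiro Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an asymptotic formula for the number of ways to write an integer as a sum of four squares of numbers $\fl{m^c}$, where $c>1$ is fixed and close to $1$. It follows that every large integer not divisible by $8$ is such a sum. Earlier results needed five squares, and four is best possible. We also obtain an explicit thin set of squares that is a basis of order $4$, as asked for by Nathanson.
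\end{abstract}

\section{Introduction}
For a real number $c>1$, let $\cA_c=\{\fl{m^c}:m\in\N\}$ be the set of Piatetski-Shapiro numbers of exponent $c$, and put $\gamma=1/c$. We study the number $R_c(N)$ of solutions of
\begin{equation}\label{rep}
N=x_1^2+x_2^2+x_3^2+x_4^2,\qquad x_1,\dots,x_4\in\cA_c .
\end{equation}
The number of solutions in unrestricted integers is given by Jacobi's formula
\[
r_4(N)=8\sum_{d\mid N,\ 4\nmid d}d .
\]

\begin{theorem}\label{main}
Let $1<c\le 1+10^{-6}$. Then, for all positive integers $N$,
\[
R_c(N)=\frac{\Gamma(1+\gamma/2)^4}{\pi^2\,\Gamma(2\gamma)}\,r_4(N)\,N^{2\gamma-2}
+O\bigl(N^{2\gamma-1-10^{-7}}\bigr).
\]
The implied constant is effective and depends only on $c$.
\end{theorem}

If $8\nmid N$, then $r_4(N)\ge 4N$. Hence \eqref{rep} is soluble for every sufficiently large $N$ not divisible by $8$. Some condition at the prime $2$ is necessary, because $2^{2j+1}$ is never a sum of four positive squares. The number of variables cannot be reduced, because integers congruent to $7$ modulo $8$ are not sums of three squares.

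Waring's problem in $\cA_c$ was studied by Akbal and G\"ulo\u glu \cite{AG1}. Their comparison of Weyl sums over $\cA_c$ with weighted Weyl sums over $\N$ deals with five or more squares when $c$ is near $1$. With five squares and $N\equiv5\pmod{24}$, the variables can even be taken to be primes in $\cA_c$. This was shown for $c<256/249$ by Zhang and Zhai \cite{ZZ}, for $c<29/28$ by Gao, Li, Long and Zhang \cite{GLLZ}, and for $c<15/14$ by Li and Zhao \cite{LZ}. Sums of four squares have been studied with almost prime and prime variables (see \cite{BF,HBT} and the recent preprint \cite{Four}). Those sets are only logarithmically sparse, whereas $\cA_c$ has about $x^\gamma$ elements up to $x$. As far as we know, the solubility of \eqref{rep} for all large odd $N$ was not known for any $c>1$.

Erd\H os and Nathanson \cite{EN} and Wirsing \cite{Wir} proved by probabilistic arguments that sparse subsets of the squares can be bases of order $4$. Nathanson \cite[Problem 3]{Nat}, noting that no explicit example was known, asked for the construction of a set of density zero whose squares form such a basis. Theorem \ref{main} supplies one.

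\begin{corollary}\label{basis}
Let $c=1+10^{-6}$. There is an effectively computable constant $C$ such that every non-negative integer is a sum of four squares of elements of
\[
\cW=\{0\}\cup\{2^jn: j\ge0,\ n\in\cA_c\cup\{1,\dots,C\}\}.
\]
The set $\cW$ has $O(x^{1/c})$ elements up to $x$.
\end{corollary}

The main ingredient is the following estimate.

\begin{theorem}\label{expsum}
Let $0<\gamma<1$ and $\sigma=10^{-5}$. Let $N\in\N$ and $h\in\R^4$, put $X=\sqrt N$ and $T=X^\gamma\max_j|h_j|$, and suppose that $1\le T\le X^{1+\sigma}$. Then, uniformly for $\xi\in\R^4$,
\[
\sum_{\substack{x\in\Z^4\\ |x|^2=N}}
e\bigl(h_1|x_1|^\gamma+\dots+h_4|x_4|^\gamma+\xi\cdot x\bigr)
\ll_{\gamma,\eps}X^{2+\eps}T^{-\sigma}.
\]
\end{theorem}

In the circle method this sum is the integral of a product of four sums of length $X$. Even square root cancellation in each factor gives only $X^2$, which is essentially the trivial bound. We therefore work on the sphere itself. Following the shifting method of Vinogradov and Burgess, we average over many shifts and then estimate a high moment. The sphere admits no translations, so our shifts are rotations with a small prime denominator $p$. They are built from quaternions, as in the work of Linnik \cite{Lin} and of Lubotzky, Phillips and Sarnak \cite{LPS}, and all points in one residue class modulo $p$ share the same $\asymp p$ rotations. After one van der Corput differencing, the pairs of nearby points fill their parameter space up to a fixed power of $p$. We prove this by counting rectangles inscribed in the sphere. A fourteenth moment then recovers the lost power of $p$.

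\begin{remark}
We have not tried to optimize $\sigma$. The range of $c$ in Theorem \ref{main} comes from the condition $8(1-\gamma)<\sigma\gamma$. It is far smaller than the range $c<2$ suggested by the size of the main term.
\end{remark}

\section{Preliminaries and Notation}
\subsection{Notation}
We write $e(t)=e^{2\pi it}$. The letter $\eps$ stands for an arbitrarily small positive number, which may change from line to line. Implied constants may depend on $\gamma$ and $\eps$. The number of divisors of $n$ is $d(n)$, and $s(n)$ is the largest integer whose square divides $n$.

For vectors, $|x|$ is the Euclidean length, and $\partial_v=v\cdot\nabla$. Integrals over spheres are taken with respect to the invariant probability measure, and $\E$ denotes an average. We put
\[
\cS_n=\{x\in\Z^4:|x|^2=n\},\qquad \cS_N^+=\cS_N\cap\N^4,\qquad X=\sqrt N .
\]
By the divisor bound, $O(X^\eps)$ points of $\cS_N$ have two prescribed coordinates. In particular,
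\begin{equation}\label{triv}
\#\{x\in\cS_N:x_j=n\}\ll X^{1+\eps},\qquad \#\cS_N\ll X^{2+\eps}.
\end{equation}

\subsection{Preliminaries}
\subsubsection{Detecting Piatetski-Shapiro numbers}
Let $\psi(t)=t-\fl t-1/2$ and $\Delta(n)=(n+1)^\gamma-n^\gamma$. A positive integer $n$ lies in $\cA_c$ exactly when $[n^\gamma,(n+1)^\gamma)$ contains an integer. So the indicator function $\chi$ of $\cA_c$ satisfies
\begin{equation}\label{chi}
\chi(n)=\Delta(n)+\psi(-(n+1)^\gamma)-\psi(-n^\gamma).
\end{equation}

\begin{lemma}[{Vaaler, see \cite[Theorem A.6]{GK}}]\label{vaaler}
For $H\ge1$ there are real-valued trigonometric polynomials
\[
\psi^*(t)=\sum_{1\le|h|\le H}a_he(ht),\qquad B(t)=\sum_{|h|\le H}b_he(ht),
\]
with $a_h\ll|h|^{-1}$ and $b_h\ll H^{-1}$, such that $|\psi-\psi^*|\le B$ on $\R$.
\end{lemma}

\subsubsection{Quaternions and rotations}
We identify $\Z^4$ with the ring $\cL=\Z+\Z\mathbf i+\Z\mathbf j+\Z\mathbf k$, so that $x\cdot y=\operatorname{Re}(x\bar y)$. This ring has eight units. For an odd prime $p$, fix an isomorphism $\cL/p\cL\cong M_2(\F_p)$. It takes $|x|^2$ to the determinant and $\bar x$ to the adjugate. We write $\im x\subseteq\F_p^2$ for the image of the matrix attached to $x$.

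Each $\alpha\in\cS_p$ has rank one modulo $p$, and the kernel of $\bar\alpha$ is $\im\alpha$. Hence, for $x\in\cL$,
\begin{equation}\label{div}
x\in\alpha\cL\iff\bar\alpha x\in p\cL\iff\im x\subseteq\im\alpha .
\end{equation}
Thus two elements of $\cS_p$ have the same image if and only if they differ by a unit on the right. Since $r_4(p)=8(p+1)$, each line in $\F_p^2$ is the image of exactly eight elements of $\cS_p$.

\begin{definition}[Shifts]
Let $p\nmid 2N$ be prime, and let $a\in\cL/p\cL$ satisfy $|a|^2\equiv N\pmod p$. We denote by $\cR_a$ the family of rotations
\[
R:\ y\longmapsto p^{-1}\bar\alpha y\beta
\]
of $\R^4$, indexed by the pairs $(\alpha,\beta)\in\cS_p^2$ with $\bar\alpha a\beta\equiv0\pmod p$. Members are counted with multiplicity. We call $a$ \emph{regular} if at least two of its four coordinates are non-zero modulo $p$. For $x\in\cS_N$ we write $\cR_x$ for the family attached to the class of $x$.
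\end{definition}

The rows of the matrix of $R\in\cR_a$ are unit vectors in $p^{-1}\Z^4$.

\begin{lemma}\label{shift}
Each family $\cR_a$ has $64(p+1)$ members, and the following hold.
\begin{itemize}
\item[(i)] For every function $F$ on $\cS_N$,
\[
\sum_{x\in\cS_N}F(x)=\sum_{x\in\cS_N}\ \E_{R\in\cR_x}F(Rx).
\]
\item[(ii)] If $a$ is regular, then any given vector is a row of at most $128$ members of $\cR_a$.
\end{itemize}
\end{lemma}
\begin{proof}
The matrix $a$ is invertible, and the condition on $(\alpha,\beta)$ says that $\im\alpha=a(\im\beta)$. So each of the $p+1$ choices of $\im\beta$ gives $64$ pairs.

Consider the triples $(x,\alpha,\beta)\in\cS_N\times\cS_p^2$ with $\bar\alpha x\beta\in p\cL$. The map $(x,\alpha,\beta)\mapsto(p^{-1}\bar\alpha x\beta,\bar\alpha,\bar\beta)$ is an involution of this set, and (i) follows.

The rows of $R$ are $p^{-1}\alpha\zeta\bar\beta$ with $\zeta\in\{1,\mathbf i,\mathbf j,\mathbf k\}$. Suppose that $q=\alpha\zeta\bar\beta$ is given. If $q\notin p\cL$, then $\im\alpha=\im q$, which leaves at most $64$ pairs. Otherwise $q=p\zeta'$ for a unit $\zeta'$, and $\alpha\zeta=\zeta'\beta$. Then $\im\beta$ is an eigenline of $\zeta'^{-1}a$. As $a$ is regular, this matrix is not scalar, so it has at most two eigenlines. This proves (ii).
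\end{proof}

\subsection{Standard Lemmas}
The first lemma is a known consequence of Deligne's theorem (compare \cite{LPS}). We recall the argument, since we need it for all $N$.

\begin{lemma}\label{equi}
For every $f\in C^2(S^3)$,
\[
\sum_{x\in\cS_N}f(x/X)=r_4(N)\int_{S^3}f+O\bigl(X^{1+\eps}\|f\|_{C^2}\bigr).
\]
\end{lemma}
\begin{proof}
Let $\pi$ be an irreducible unitary representation of the group $S^3$ of unit quaternions, of dimension $d_\pi\ge2$. The matrices $A(n)=\frac18\sum_{x\in\cS_n}\pi(x/\sqrt n)$ are self-adjoint, and $A(1)$ is a projection with $A(1)A(n)=A(n)$. For an odd prime $p$, \eqref{div} gives
\[
A(p)A(n)=A(pn)+pA(n/p),
\]
the last term being absent if $p\nmid n$. Hence
\begin{equation}\label{cheb}
A(p^jn)=p^{j/2}\,\mathrm U_j\bigl(A(p)/(2\sqrt p)\bigr)A(n)\qquad(p\nmid n),
\end{equation}
where $\mathrm U_j$ is the Chebyshev polynomial of the second kind.

The entries of $\pi$ are harmonic polynomials of degree $d_\pi-1$. So the entries of $n^{(d_\pi-1)/2}A(n)$ are Fourier coefficients of cusp forms of weight $d_\pi+1$ on $\Gamma_0(4)$, and Deligne's bound \cite{Del} gives $A(n)\ll_\pi n^{1/2+\eps}$. Taking $n=1$ and $j\to\infty$ in \eqref{cheb}, we find that the eigenvalues of $A(p)$ lie in $[-2\sqrt p,2\sqrt p]$. Since $\|A(2^j)\|\le3$, \eqref{cheb} now yields $\|A(N)\|\le3d(N)X$, uniformly in $\pi$.

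By the Peter--Weyl theorem and Cauchy's inequality, the error in the lemma is
\[
\ll X^{1+\eps}\sum_{d_\pi\ge2}d_\pi^{3/2}\|\hat f(\pi)\|_{\rm HS}
\ll X^{1+\eps}\Bigl(\sum_{d_\pi\ge2}d_\pi^{5}\|\hat f(\pi)\|_{\rm HS}^2\Bigr)^{1/2}.
\]
The last factor is $\ll\|f\|_{C^2}$, because the Laplace eigenvalue attached to $\pi$ is $d_\pi^2-1$.
\end{proof}

The next result is due to Venkov and Pall \cite[Theorem 4]{Pall}. See \cite[Theorem 4.8]{Wie} for this formulation.

\begin{lemma}\label{pall}
For $m_1,m_2\in\N$, the number of pairs $y,y'\in\Z^3$ with $|y|^2=m_1$, $|y'|^2=m_2$ and $y\cdot y'=0$ is $\ll s(\gcd(m_1,m_2))(m_1m_2)^\eps$.
\end{lemma}

We use it to count chords and rectangles. Related counts were obtained from Siegel's mass formula by Bourgain and Demeter \cite{BD}.

\begin{lemma}\label{count}
Let $p$ be prime, and let $0<U,U'\le X$.
\begin{itemize}
\item[(i)] There are $\ll X^{1+\eps}U^3$ pairs of non-zero orthogonal vectors $z,v\in\Z^4$ with $|v|\le U$ and $|z|^2+p^2|v|^2=4N$.
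\item[(ii)] There are $\ll X^\eps(UU')^2$ triples of non-zero, pairwise orthogonal vectors $z,v,v'\in\Z^4$ with $|v|\le U$, $|v'|\le U'$ and $|z|^2+p^2|v|^2+p^2|v'|^2=4N$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $y,y'\in\cL$ be non-zero, and let $m$ be the greatest common divisor of their eight coordinates. We claim that $O(m^{1+\eps})$ elements $q\in\cL$ of given norm satisfy $y,y'\in\cL q$.

Let $\cO$ be the Hurwitz order. The left ideal $\cO q$ determines $q$ up to $24$ units, and is itself determined by its localizations. At the prime $2$ there is only one left ideal of each norm. At an odd prime $\ell$ we have $\cO_\ell=\cL_\ell\cong M_2(\Z_\ell)$, and $\cO_\ell q$ is determined by the lattice spanned by the rows of $q$. This lattice has prescribed index in $\Z_\ell^2$, and it contains the rows of $y$ and $y'$. The quotient of $\Z_\ell^2$ by the span of these four rows is $\Z/\ell^i\times\Z/\ell^j$, where $\ell^i\,\|\,m$ and $j\ge i$. This group has at most $1+\ell+\dots+\ell^i$ subgroups of any given index, and the claim follows.

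Now fix $n_0=|z|^2$ and $n_1=|v|^2$. In (i), $y=z\bar v$ is a pure quaternion of norm $n_0n_1$, and $y$ and $v$ determine $z$. An integer $n$ has $O(n^{1/2+\eps})$ representations by three squares. By the claim with $y'=y$, the number of pairs $(z,v)$ is therefore
\[
\ll X^\eps\sum_{m^2\mid n_0n_1}m\,(n_0n_1/m^2)^{1/2}\ll X^{1+\eps}n_1^{1/2}.
\]
As $n_1$ determines $n_0$, summing over $n_1\le U^2$ gives (i).

In (ii), fix also $n_2=|v'|^2$. Then $y=z\bar v$ and $y'=v'\bar v$ are orthogonal pure quaternions, of norms $n_0n_1$ and $n_1n_2$. The integer $m$ divides $f=s(n_1\gcd(n_0,n_2))$. For given $m$, Lemma \ref{pall} leaves $O(X^\eps f/m)$ choices for $(y/m,y'/m)$, and the claim then leaves $O(m^{1+\eps})$ choices for $v$. So the number of triples is
\[
\ll X^\eps f\le X^\eps s(n_1)\gcd(n_0,n_2)=X^\eps s(n_1)\gcd(4N-p^2n_1,n_2).
\]
Here $4N-p^2n_1>0$. We sum first over $n_2\le U'^2$ and then over $n_1\le U^2$, using $\sum_{n_2\le Y}\gcd(n,n_2)\le Yd(n)$ and $\sum_{n\le Y}s(n)\ll Y\log(2+Y)$. This gives (ii).
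\end{proof}

\begin{lemma}\label{negmom}
Fix $m\ge2$, $\lambda<0$ and $0<\theta<1/(m-1)$. Let
\[
\Psi(t)=\sum_{j=1}^mC_j|a_j+b_jt|^\lambda,\qquad
\Lambda=|C_1|\prod_{j=2}^m|a_jb_1-a_1b_j|,
\]
where all coefficients are real and $a_j^2+b_j^2\le1$. If $\Lambda>0$, then
\[
\int_0^1|\Psi(t)|^{-\theta}dt\ll_{m,\lambda,\theta}\Lambda^{-\theta}.
\]
\end{lemma}
\begin{proof}
Put $l_j=a_j+b_jt$, and remove from $[0,1]$ the at most $m$ zeros of the $l_j$. Then
\[
\Psi^{(n)}(t)=\lambda(\lambda-1)\cdots(\lambda-n+1)\sum_jC_j|l_j|^\lambda(b_j/l_j)^n .
\]
The polynomial $Q(Z)=\prod_{j\ge2}(l_jZ-b_j)$ has bounded coefficients and vanishes at $b_j/l_j$ for $j\ge2$. So a linear combination of $\Psi(t),\dots,\Psi^{(m-1)}(t)$ with bounded coefficients equals
\[
C_1|l_1|^\lambda Q(b_1/l_1)=\pm|l_1|^{\lambda+1-m}\Lambda .
\]
As $|l_1|\le\sqrt2$, it follows that $\max_{n<m}|\Psi^{(n)}(t)|\ge\kappa\Lambda$ for some $\kappa=\kappa(m,\lambda)\in(0,1)$.

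Between zeros of the $l_j$, each function $\Psi^{(n)}\pm\kappa\Lambda$ is a sum of $O(1)$ terms $P(t)\prod_j|l_j|^{\mu_j}$, with $P$ a polynomial of bounded degree. Such a sum either vanishes identically or has $O(1)$ zeros. This follows by induction on the number of terms: divide by the product of powers in the first term, differentiate until that term disappears, and apply Rolle's theorem.

Consequently, apart from finitely many points, $[0,1]$ splits into $O(1)$ intervals, on each of which $|\Psi^{(n)}|\ge\kappa\Lambda$ for one fixed $n<m$. Let $0<\eta<\kappa$. The part of such an interval where $|\Psi|\le\eta\Lambda$ is empty if $n=0$. If $n\ge1$, it has measure $O(\eta^{1/n})$, by the standard sublevel set estimate \cite[Proposition 2.1]{CCW}. The total measure is thus $O(\eta^{1/(m-1)})$, and the lemma follows on summing over dyadic $\eta$.
\end{proof}

\subsection{Exponential sum estimates}
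Here we prove Theorem \ref{expsum}. By \eqref{triv} we may assume that $T\ge X^\eps$ and that $X$ is large. Put $\omega=T^{-\sigma}$. Since $N$ has $O(1)$ prime factors exceeding $\omega^{-20}=T^{1/5000}$, we can choose a prime
\[
p\nmid2N,\qquad \omega^{-20}<p\le2\omega^{-20}.
\]
Define
\[
L=T^{2/3}\omega^{4/3},\qquad U=X/L,\qquad K=pT/L .
\]
The hypothesis $T\le X^{1+\sigma}$ implies $X\ge T\omega$. Therefore
\begin{equation}\label{sizes}
L^3=T^2\omega^4\le\omega^2X^2,\qquad U\ge T^{1/3},\qquad T^{1/3}\le K\ll T^{0.34}.
\end{equation}

Write $\sum_jh_j|x_j|^\gamma=T\phi(x/X)$. Then $\phi(u)$ is a linear combination of the $|u_j|^\gamma$ whose largest coefficient has absolute value $1$. Let $w:\R^4\to[0,1]$ be a function with Lipschitz constant $O(\omega^{-1})$, equal to $0$ when $\min|u_j|\le\omega$ and to $1$ when $\min|u_j|\ge2\omega$. Within distance $\omega/2$ of the support of $w$, the derivatives of $\phi$ of order $n=1,2,3$ are $O(\omega^{-n})$.

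For $v\in\Z^4$ with $0<|v|\le U$, let $\Sigma_v$ be the unit sphere of the three-dimensional space $v^\perp$. For a regular class $a$ and $u\in\Sigma_v$, put
\[
G_{a,v}(u)=\E_{R\in\cR_a}w(Ru)^2\,
e\Bigl(p\,\xi\cdot Rv+\frac KU\,\nabla\phi(Ru)\cdot Rv\Bigr).
\]
Terms with $w(Ru)=0$ are understood to be zero.

\begin{lemma}\label{moment}
For every regular class $a$,
\[
\sum_{0<|v|\le U}\int_{\Sigma_v}|G_{a,v}(u)|^{14}du\ll U^4p^{-7}.
\]
\end{lemma}
\begin{proof}
Expanding the power gives an average over $(R_1,\dots,R_{14})\in\cR_a^{14}$. Say that two members of $\cR_a$ are linked if a row of one is parallel to a row of the other. By Lemma \ref{shift}(ii), each member is linked to $O(1)$ members, itself included. If every $R_i$ is linked to some $R_{i'}$ with $i'\ne i$, then the resulting graph on the fourteen indices has at most seven components. There are $O(p^7)$ such tuples, and they contribute $O(U^4p^{-7})$.

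Fix any other tuple. The factors involving $\xi$ do not depend on $u$, so it suffices to show that
\begin{equation}\label{goal}
\sum_{0<|v|\le U}|I(v)|\ll U^4p^{-7},\qquad
I(v)=\int_{\Sigma_v}W(u)\,e\Bigl(\frac KU\,\partial_v\Phi(u)\Bigr)du,
\end{equation}
where
\[
W(u)=\prod_{i=1}^{14}w(R_iu)^2,\qquad
\Phi(u)=\sum_{i=1}^{14}\pm\phi(R_iu)=\sum_{j=1}^{56}\lambda_j|r_j\cdot u|^\gamma .
\]
Here the $r_j$ are the rows of the $R_i$, and $|\lambda_j|\le1$. One of the $R_i$ is linked to none of the others, and its own rows are orthogonal. So we may number the rows in such a way that $|\lambda_1|=1$ and $r_j\ne\pm r_1$ for all $j\ge2$. As the $r_j$ are unit vectors in $p^{-1}\Z^4$,
\begin{equation}\label{sep}
|r_1\wedge r_j|=\tfrac12|r_1-r_j|\,|r_1+r_j|\gg p^{-1}\qquad(j\ge2).
\end{equation}

For $j\ge2$ choose a unit vector $\nu_j$ orthogonal to both $r_1$ and $r_j$. Put $\nu_1=r_1$ and $\nu_0=\nu_2$. For any unit vector $\nu$ we have
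\begin{equation}\label{slab}
\#\{v\in\Z^4:|v|\le U,\ |v\cdot\nu|\le Y\}\ll YU^3\qquad(Y\ge1).
\end{equation}
Hence the $v$ with $|v\cdot\nu_j|<1$ for some $j$ contribute $O(U^3)$ to \eqref{goal}, which is acceptable by \eqref{sizes}. From now on we assume that $|v\cdot\nu_j|\ge1$ for all $j$. In particular, no $r_j$ is parallel to $v$.

Let $(u,u',u'')$ be a uniformly distributed random orthonormal basis of $v^\perp$, and put $\tau=T^{-1/5}$. For each $t$, the point $u_t=u\cos t+u''\sin t$ is uniformly distributed on $\Sigma_v$. Thus
\[
I(v)=\E\ \frac1\tau\int_0^\tau W(u_t)\,e\Bigl(\frac KU\,\partial_v\Phi(u_t)\Bigr)dt .
\]
Here $W(u_t)=W(u)+O(\tau/\omega)$. If $W(u)\ne0$, Taylor's formula gives
\[
\frac KU\,\partial_v\Phi(u_t)=\frac KU\,\partial_v\Phi(u)+KtD(u)+O(K\tau^2\omega^{-3}),
\]
where
\[
D(y)=U^{-1}\partial_{u''}\partial_v\Phi(y)
=\gamma(\gamma-1)\sum_{j=1}^{56}\lambda_j\,\frac{r_j\cdot v}U\,(r_j\cdot u'')\,|r_j\cdot y|^{\gamma-2}.
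\]
Both error terms are $O(T^{-1/20})$. We integrate over $t$ and use $\min(1,Z^{-1})\le Z^{-\theta}$ with $\theta=1/60$, obtaining
\begin{equation}\label{Iv}
I(v)\ll T^{-1/20}+(K\tau)^{-\theta}\,\E|D(u)|^{-\theta}.
\end{equation}

For each $t\in[0,1]$, the pair $\bigl((u+tu')/\sqrt{1+t^2},\,u''\bigr)$ has the same distribution as $(u,u'')$. Since $D$ is homogeneous, Lemma \ref{negmom} with $m=56$, $a_j=r_j\cdot u$ and $b_j=r_j\cdot u'$ shows that
\[
\E|D(u)|^{-\theta}\ll\E\int_0^1|D(u+tu')|^{-\theta}dt\ll\E\,\Lambda^{-\theta},
\]
where, with $\hat v=v/|v|$,
\[
\Lambda=\frac{|r_1\cdot v|}U\,|r_1\cdot u''|\prod_{j=2}^{56}|\det(r_1,r_j,\hat v,u'')| .
\]
The last $56$ factors are absolute values of linear forms in $u''\in v^\perp$. The first of these forms has norm $|r_1\wedge\hat v|\ge|v\cdot\nu_0|/U$. By \eqref{sep}, the others have norms
\[
|r_1\wedge r_j\wedge\hat v|\ge|r_1\wedge r_j|\,|\hat v\cdot\nu_j|\gg p^{-1}|v\cdot\nu_j|/U .
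\]
On a two-dimensional unit sphere, a linear form of norm $A$ is uniformly distributed in $[-A,A]$. So $\Lambda>0$ almost surely. As $56\theta<1$, H\"older's inequality gives
\[
\E\,\Lambda^{-\theta}\ll p\prod_{j=0}^{56}\Bigl(\frac{|v\cdot\nu_j|}U\Bigr)^{-\theta}.
\]
As $57\theta<1$, H\"older's inequality and \eqref{slab} show that the sum of the last product over the $v$ under consideration is $O(U^4)$. Finally $K\tau\ge T^{2/15}$, so by \eqref{Iv} these $v$ contribute
\[
\ll U^4\bigl(T^{-1/20}+pT^{-1/450}\bigr).
\]
Since $p^8\ll T^{1/625}$, this proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expsum}]
Let $F(x)=w(x/X)\,e(T\phi(x/X)+\xi\cdot x)$. By \eqref{triv}, inserting the weight $w$ changes the sum in the theorem by $O(\omega X^{2+\eps})$. We then apply Lemma \ref{shift}(i). A point of $\cS_N$ in a class that is not regular has two coordinates divisible by $p$, so there are $O(X^{2+\eps}p^{-2})$ such points. It is therefore enough to prove that
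\begin{equation}\label{Sgoal}
S:=\sum_{\substack{x\in\cS_N\\ x\bmod p\text{ regular}}}\ \E_{R\in\cR_x}F(Rx)\ll\omega X^{2+\eps}.
\end{equation}

\emph{Differencing.} Partition $\R^4$ into cubes of side $pU/2$. By a cell we mean the set of points of $\cS_N$ lying in one cube and in one regular class modulo $p$. The sphere of radius $X$ meets $O((L/p)^3)$ cubes, and there are at most $2p^3$ classes with $|a|^2\equiv N$. So there are $O(L^3)$ non-empty cells. All points of a cell have the same family $\cR_x$, and Cauchy's inequality gives
\begin{equation}\label{CS}
|S|^2\ll L^3\Bigl(X^{2+\eps}+\sum_{(x,y)\in\cP}\Bigl|\E_{R\in\cR_x}F(Ry)\overline{F(Rx)}\Bigr|\Bigr),
\end{equation}
where $\cP$ is the set of ordered pairs of distinct points in a common cell.

To $(x,y)\in\cP$ we attach
\[
a=x\bmod p,\qquad v=(y-x)/p,\qquad z=x+y,\qquad u_{x,y}=z/|z| .
\]
Then $v\in\Z^4$, $0<|v|\le U$, $z\cdot v=0$ and $|z|^2+p^2|v|^2=4N$. In particular $z\neq0$ and $u_{x,y}\in\Sigma_v$. Put $Y=X^4/L^3=XU^3$. Lemma \ref{count}(i) shows that
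\begin{equation}\label{pairs}
\#\cP\ll X^\eps Y .
\end{equation}

The segment from $x/X$ to $y/X$ lies within $O(p/L)$ of $u_{x,y}$. Hence
\[
w(Rx/X)\,w(Ry/X)=w(Ru_{x,y})^2+O\bigl(p/(L\omega)\bigr).
\]
If $w(Ru_{x,y})\ne0$, then the mean value theorem and the identity $pT/X=K/U$ give
\[
T\phi(Ry/X)-T\phi(Rx/X)=\frac KU\,\nabla\phi(Ru_{x,y})\cdot Rv+O\bigl(Kp/(L\omega^2)\bigr).
\]
Both errors are $O(\omega^2)$. So the average in \eqref{CS} equals $G_{a,v}(u_{x,y})+O(\omega^2)$.

\emph{Passing to an integral.} Let $\rho=\omega^4/K$. If $u\in\Sigma_v$ and $|u-u_{x,y}|\le\rho$, then
\[
G_{a,v}(u)-G_{a,v}(u_{x,y})\ll\rho K\omega^{-2}=\omega^2 .
\]
Let $M(a,v,u)$ be the number of $(x,y)\in\cP$ that have parameters $a$, $v$ and satisfy $|u-u_{x,y}|\le\rho$. Define a measure $\mu$ on triples $(a,v,u)$ by
\[
\int f\,d\mu=\rho^{-2}\sum_{a\text{ regular}}\ \sum_{0<|v|\le U}\int_{\Sigma_v}f(a,v,u)\,du .
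\]
A cap of radius $\rho$ in $\Sigma_v$ has measure $\asymp\rho^2$. Averaging over the cap about each $u_{x,y}$, we deduce from \eqref{CS} and \eqref{pairs} that
\begin{equation}\label{CS2}
|S|^2\ll L^3\Bigl(X^{2+\eps}+\omega^2X^\eps Y+\int M|G|\,d\mu\Bigr).
\end{equation}

\emph{Counting rectangles.} Up to a constant, $\int M^2d\mu$ is at most the number of choices of $(x,y),(x',y')\in\cP$ with the same $a$ and $v$ and with $|u_{x,y}-u_{x',y'}|\le2\rho$. The choices with $x=x'$ are counted by \eqref{pairs}.

Otherwise $x'=x+pv'$ and $y'=y+pv'$ for some non-zero $v'\in\Z^4$. The vectors $z=x+y$ and $z'=z+2pv'$ are orthogonal to $v$, and they have the same length, which is at most $2X$. Hence $|v'|\le2X\rho/p$. Moreover, the vectors $z_0=z+pv'$, $v$ and $v'$ are non-zero and pairwise orthogonal, and
\[
|z_0|^2+p^2|v|^2+p^2|v'|^2=4N .
\]
These three vectors determine $x,y,x',y'$. By Lemma \ref{count}(ii) and \eqref{sizes}, the number of such choices is
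\[
\ll X^\eps\Bigl(\frac{UX\rho}p\Bigr)^2=\frac{X^{4+\eps}\omega^8}{p^4T^2}\le X^\eps Y .
\]
Since $M$ takes integer values, we conclude that
\[
\int M^{14/13}d\mu\le\int M^2d\mu\ll X^\eps Y .
\]

\emph{Conclusion.} Lemma \ref{moment}, summed over the $O(p^3)$ regular classes, gives
\[
\int|G|^{14}d\mu\ll\rho^{-2}U^4p^{-4}
=\frac{T^2}{L^3}\cdot\frac{Y}{p^2\omega^8}=\frac Y{p^2\omega^{12}}\le\omega^{28}Y .
\]
By H\"older's inequality, $\int M|G|\,d\mu\ll\omega^2X^\eps Y$. Now \eqref{CS2} and \eqref{sizes} yield
\[
|S|^2\ll L^3X^{2+\eps}+\omega^2X^{4+\eps}\ll\omega^2X^{4+\eps},
\]
which is \eqref{Sgoal}.
\end{proof}

\section{Proof of Theorem \ref{main}}
From now on $0<1-\gamma<10^{-6}$ and $N$ is large. We have
\[
R_c(N)=\sum_{x\in\cS_N^+}\prod_{j=1}^4\chi(x_j).
\]
We first replace $\chi$ by its density $\Delta$, and then evaluate the resulting sum. As in \cite[Lemmas 2.5 and 2.9]{AG2}, uniformity in a linear twist allows us to remove cut-offs by completion.

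\begin{lemma}[Oscillating Terms]\label{osc}
With $\eta=3\cdot10^{-7}$,
\[
R_c(N)=\sum_{x\in\cS_N^+}\prod_{j=1}^4\Delta(x_j)+O\bigl(X^{4\gamma-2-\eta+\eps}\bigr).
\]
\end{lemma}
\begin{proof}
Apply Lemma \ref{vaaler} with $H=X^{1-\gamma+\eta}$, and put
\begin{align*}
\chi^*(n)&=\Delta(n)+\psi^*(-(n+1)^\gamma)-\psi^*(-n^\gamma),\\
E(n)&=B(-(n+1)^\gamma)+B(-n^\gamma).
\end{align*}
By \eqref{chi}, $|\chi-\chi^*|\le E$. As $\chi\ge0$, both $\chi$ and $|\chi^*|$ are at most $\chi^*+2E$. Therefore
\begin{equation}\label{tele}
\Bigl|\prod_j\chi(x_j)-\prod_j\chi^*(x_j)\Bigr|
\le\sum_{i=1}^4E(x_i)\prod_{j\ne i}(\chi^*+2E)(x_j).
\end{equation}

We have $e(h(n+1)^\gamma)=e(h\Delta(n))e(hn^\gamma)$. Since $\Delta$ is monotonic and bounded, $e(h\Delta(n))$ has total variation $O(|h|)$. So, for $1\le n\le X$, each of $\chi^*$, $E$ and $\chi^*+2E$ has the form
\[
g(n)=\sum_{|h|\le H}g_h(n)e(hn^\gamma),
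\]
where every $g_h$ has supremum and total variation $O(1)$. In the three cases, $g_0$ is $\Delta$, $2b_0$ and $\Delta+4b_0$ respectively.

Extend $g_h$ by zero to $\Z$. Partial summation shows that its Fourier transform is $O(\min(X,|t|^{-1}))$ for $|t|\le1/2$. Hence
\[
g_h(n)=\int_{-1/2}^{1/2}\hat g_h(t)e(tn)\,dt\quad(n\in\Z),
\qquad\int_{-1/2}^{1/2}|\hat g_h(t)|\,dt\ll\log X .
\]
For non-zero $h\in\Z^4$ with $\max|h_j|\le H$, the parameter $T$ of Theorem \ref{expsum} lies between $X^\gamma$ and $X^{1+\eta}$, so that theorem applies. It follows that, for any four functions $g^{(j)}$ of the above form,
\begin{equation}\label{zero}
\sum_{x\in\cS_N^+}\prod_jg^{(j)}(x_j)
=\sum_{x\in\cS_N^+}\prod_jg^{(j)}_0(x_j)+O\bigl(H^4X^{2-\sigma\gamma+\eps}\bigr).
\end{equation}
The error is $O(X^{4\gamma-2-\eta+\eps})$, because $8(1-\gamma)+5\eta<9.5\cdot10^{-6}<\sigma\gamma$.

Applied to $\prod\chi^*(x_j)$, formula \eqref{zero} gives the main term of the lemma. We also apply it to each of the four terms on the right of \eqref{tele}. Since $b_0\ll H^{-1}\ll\Delta(n)$ for $n\le X$, the resulting main terms are, by \eqref{triv},
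\[
\ll H^{-1}\sum_{x\in\cS_N^+}\sum_{j=1}^4\Delta(x_j)^3
\ll H^{-1}X^{1+\eps}\sum_{n\le X}n^{3\gamma-3}\ll X^{4\gamma-2-\eta+\eps}.
\]
This proves the lemma.
\end{proof}

\begin{lemma}[Main Term]\label{mainterm}
We have
\[
\sum_{x\in\cS_N^+}\prod_{j=1}^4\Delta(x_j)
=\frac{\Gamma(1+\gamma/2)^4}{\pi^2\,\Gamma(2\gamma)}\,r_4(N)X^{4\gamma-4}
+O\bigl(X^{4\gamma-2-1/20+\eps}\bigr).
\]
\end{lemma}
\begin{proof}
For $u\in S^3$, let $f_0(u)=\prod_j\gamma u_j^{\gamma-1}$ if all $u_j$ are positive, and let $f_0(u)=0$ otherwise. Put $\kappa=X^{-1/10}$. Fix a smooth function $w_1:\R\to[0,1]$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and let $f(u)=f_0(u)\prod_jw_1(u_j/\kappa)$. Since $f_0(u)\le(\min|u_j|)^{-1/2}$,
\[
\|f\|_{C^2}\ll\kappa^{-3},\qquad\int_{S^3}f=\int_{S^3}f_0+O(\kappa^{1/2}).
\]
By \eqref{triv}, the points of $\cS_N^+$ with $\min x_j\le2\kappa X$ contribute
\[
\ll X^{1+\eps}\sum_{n\le2\kappa X}(X/n)^{1/2}\ll\kappa^{1/2}X^{2+\eps}
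\]
to $\sum_xf_0(x/X)$. Using $\Delta(n)=\gamma n^{\gamma-1}(1+O(1/n))$ and then Lemma \ref{equi}, we find
\begin{align*}
X^{4-4\gamma}\sum_{x\in\cS_N^+}\prod_j\Delta(x_j)
&=\sum_{x\in\cS_N}f(x/X)+O\bigl(\kappa^{1/2}X^{2+\eps}\bigr)\\
&=r_4(N)\int_{S^3}f_0+O\bigl(X^{2-1/20+\eps}\bigr).
\end{align*}
To evaluate the integral, we integrate $\exp(-|y|^2)\prod_j\gamma y_j^{\gamma-1}$ over $(0,\infty)^4$ in Cartesian and in polar coordinates. As $S^3$ has area $2\pi^2$, this gives
\[
\Gamma(1+\gamma/2)^4=\pi^2\,\Gamma(2\gamma)\int_{S^3}f_0 .\qedhere
\]
\end{proof}

Theorem \ref{main} follows from Lemmas \ref{osc} and \ref{mainterm}, since $X^2=N$ and $\eta/2>10^{-7}$. All constants in these lemmas are effective.

To prove Corollary \ref{basis}, choose $C$ so that $R_c(N)>0$ whenever $N>C^2$ and $4\nmid N$. Write a given positive integer as $4^jN$ with $4\nmid N$. If $N>C^2$, then $N$ is a sum of four squares of elements of $\cA_c$. If $N\le C^2$, then by Lagrange's theorem it is a sum of four squares of integers in $[0,C]$. In either case, multiplying the four variables by $2^j$ gives the required representation. Finally, the number of elements of $\cW$ up to $x\ge2$ is $\ll\sum_{j\ge0}(x/2^j)^\gamma+C\log x\ll x^\gamma$.

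\end{document}
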